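\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cn}{\chi}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\ev}{\mathbf{E}}
\newcommand{\del}{\!\setminus\!}

\begin{document}

\title[A Ramsey--Tur\'an theorem for binary matroids]{A Ramsey--Tur\'an theorem for binary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35, 05D10}
\keywords{matroids, critical number, Ramsey--Tur\'an theory, regularity}

\begin{abstract}
Let $N$ be a simple binary matroid with critical number $c \ge 2$. We prove that every simple $N$-free binary matroid of large rank and density at least $1-2^{2-c}+\eps$ misses a flat of linear rank in its ambient projective geometry. The constant $1-2^{2-c}$ is best possible for a class of matroids $N$ that includes all projective geometries and the cycle matroids of all complete graphs, so their Ramsey--Tur\'an densities are determined. When the deletion of a single element lowers the critical number of $N$, we show that $1-2^{2-c}$ is also the exact threshold for a fractional version of bounded critical number, and that the critical threshold of $N$ is at most $1-3\cdot 2^{-c}$. This verifies a formula of Geelen and Nelson for infinitely many matroids of each critical number.
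\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a simple binary matroid of rank $r$, represented by a set of nonzero vectors in $\GF(2)^r$. The \emph{density} of $M$ is $|M|/2^r$, and its \emph{critical number} $\cn(M)$ is the least codimension of a subspace that contains no element of $M$. We call $M$ \emph{$N$-free} if it has no restriction isomorphic to $N$. Our main theorem applies to every excluded matroid that is not affine.

\begin{theorem}\label{mainplus}
Let $N$ be a simple binary matroid with $\cn(N) = c \ge 2$, and let $\eps > 0$. There exists $\delta > 0$ such that every simple $N$-free binary matroid $M$ of sufficiently large rank with $|M| \ge (1-2^{2-c}+\eps)2^{r(M)}$ satisfies $\cn(M) \le (1-\delta)r(M)$.
\end{theorem}

Following [\ref{gn}], a \emph{$k$-codimensional subspace} of $N$ is the intersection of $E(N)$ with a subspace of codimension $k$ in its ambient vector space. Say that $N$ is \emph{triangular} if $\cn(N) = c \ge 2$ and every $(c-2)$-codimensional subspace of $N$ contains a triangle. For such matroids Theorem~\ref{mainplus} is sharp.

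\begin{theorem}\label{mainminus}
If $N$ is triangular and $\cn(N) = c$, then there are simple $N$-free binary matroids $M$ of arbitrarily large rank $r$ such that $|M| \ge (1-2^{2-c})2^r$ and $\cn(M) \ge r - O(r^{6/7})$.
\end{theorem}

The geometry $\PG(c-1,2)$ is clearly triangular. So is $M(K_m)$ for each $m \ge 3$: here $c = \lceil \log_2 m\rceil$, and a $(c-2)$-codimensional subspace consists of the edges inside the classes of a partition of the $m > 2^{c-1}$ vertices into at most $2^{c-2}$ classes.

For comparison, the geometric Erd\H os--Stone theorem of Geelen and Nelson [\ref{es}] says that the largest density of an $N$-free matroid of large rank is $1-2^{1-c}+o(1)$. This is attained by deleting a flat of corank $c-1$ from a projective geometry, and such a matroid misses an enormous flat. Theorem~\ref{mainplus} says that, if we forbid large empty flats, then the proportion of missing points must double.

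\subsection*{Ramsey--Tur\'an density}
The Ramsey--Tur\'an density of a graph $H$ is the largest limiting edge density of $H$-free graphs on $n$ vertices with independence number $o(n)$. Erd\H os and S\'os [\ref{sos}] showed that it equals $\tfrac{s-1}{s}$ for $K_{2s+1}$. Even cliques are much harder. The value $\tfrac14$ for $K_4$ is due to Szemer\'edi [\ref{sz}] and to Bollob\'as and Erd\H os [\ref{be}]. Erd\H os, Hajnal, S\'os and Szemer\'edi [\ref{ehss}] obtained the value $\tfrac{3s-5}{3s-2}$ for $K_{2s}$, together with an upper bound for every graph.

For a binary matroid, the role of the independence number is played by $r(M)-\cn(M)$, the largest dimension of a subspace that avoids $M$. Accordingly, define the \emph{Ramsey--Tur\'an density} of $N$ as the infimum of those $\alpha > 0$ for which there exists $\delta > 0$ such that all simple $N$-free binary matroids $M$ of large rank and density at least $\alpha$ satisfy $\cn(M) \le (1-\delta)r(M)$. Theorems~\ref{mainplus} and~\ref{mainminus} give the geometric counterpart of the results just listed. Unlike the answer for graphs, it involves no distinction between odd and even.

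\begin{corollary}\label{rt}
If $\cn(N) = c \ge 2$, then the Ramsey--Tur\'an density of $N$ is at most $1-2^{2-c}$, with equality when $N$ is triangular. In particular, it is $1-2^{2-t}$ for $\PG(t-1,2)$ and $1-2^{2-\lceil\log_2 m\rceil}$ for $M(K_m)$, for all $t \ge 2$ and $m \ge 3$.
\end{corollary}

When $N$ is a triangle, Theorem~\ref{mainplus} follows from the fact that the sumset of a dense subset of $\GF(2)^n$ contains a subspace of linear dimension; see Green [\ref{green04}], Sanders [\ref{sanders}], and Croot, \L aba and Sisask [\ref{cls}]. Hunter and Pohoata [\ref{hp}] studied the associated Ramsey problem, in which there is no assumption on density. We know of no earlier result of this type for $c \ge 3$ in the range of densities below the critical threshold, which we discuss next.

\subsection*{Critical threshold}
Geelen and Nelson [\ref{gn}] defined the \emph{critical threshold} of $N$ as the infimum of the densities that force an $N$-free matroid to have bounded critical number. They showed that it is $\tfrac14$ for the triangle, proposed a formula for general $N$, and proved that their formula is a lower bound. Tidor [\ref{tidor}] proved that the critical threshold of $\PG(t-1,2)$ is $1-3\cdot 2^{-t}$, and that $\cn(M) \le t$ above this density. Luo [\ref{luo}] used higher-order Fourier analysis to treat a further family with critical number $2$.

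Call $e \in E(N)$ a \emph{critical element} if $\cn(N \del e) < \cn(N)$. Examples of triangular matroids with a critical element are $\PG(c-1,2)$ and $M(K_{2^{c-1}+1})$, as well as the matroid obtained from a projective geometry of any rank at least $c$ by deleting all but one point of a flat of corank $c-1$.

\begin{theorem}\label{thresh}
If $\cn(N) = c \ge 2$ and $N$ has a critical element, then the critical threshold of $N$ is at most $1-3\cdot 2^{-c}$. Equality holds whenever it is predicted by \textup{[\ref{gn}, Conjecture 5.2]}, and in particular whenever $N$ is triangular.
\end{theorem}

We can also describe the $N$-free matroids whose density lies between the two thresholds. Say that $M$ is \emph{$\delta$-biased} if there is a probability distribution on the cocycles of $M$ that covers each element with probability at least $\tfrac12+\delta$. This is a fractional relaxation of having bounded critical number. Indeed, if $\cn(M) \le s$, then a random nonzero linear functional from a suitable space of dimension at most $s$ shows that $M$ is $2^{-s-1}$-biased.

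\begin{theorem}\label{biased}
Let $N$ be a simple binary matroid with $\cn(N) = c \ge 2$.
\begin{enumerate}[(a)]
\item If $N$ has a critical element, then for each $\eps > 0$ there exists $\delta > 0$ such that every simple $N$-free binary matroid of density at least $1-2^{2-c}+\eps$ is $\delta$-biased.
\item For each $\delta > 0$, some simple $N$-free binary matroid of density at least $1-2^{2-c}$ is not $\delta$-biased.
\end{enumerate}
\end{theorem}

Thus $\PG(t-1,2)$-free matroids undergo three transitions, at the densities $1-i\cdot 2^{-t}$ for $i = 2,3,4$. Above the first there are none of large rank. Between the first and the second their critical number is bounded. Between the second and the third it is unbounded, but they are biased and miss a flat of linear rank. At the third, both of these properties fail.

The linear bound in Theorem~\ref{mainplus} cannot be replaced by $o(r(M))$ for general $N$, as we show in Section~\ref{girth}. We do not decide whether it can be when $N$ has a critical element. Nor do we determine the Ramsey--Tur\'an density of non-triangular matroids with $c \ge 3$, or the critical threshold of matroids with no critical element.

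\section{Regularity}\label{fourier}

Throughout, $V = \GF(2)^n$, and $M(X)$ is the matroid represented by a set $X \subseteq V-\{0\}$. A \emph{character} of a subspace $H$ is a homomorphism from $H$ to $\{\pm1\}$. Let $C = v+H$ be a coset of $H$. A real function $\psi$ is \emph{$\eta$-uniform on $C$} if
\[ \bigl|\ev_{x \in H} \psi(v+x)\xi(x)\bigr| \le \eta \]
for every nontrivial character $\xi$ of $H$. This property does not depend on the choice of $v$, and is unaffected by adding a constant to $\psi$ or changing its sign. A sum of $m$ functions that are $\eta$-uniform is $m\eta$-uniform.

Green's regularity lemma [\ref{green}] states that, for $0<\eta<\tfrac12$ and $X \subseteq V$, there is a subspace $H$, with index bounded in terms of $\eta$, such that the indicator function $\one_X$ is $\eta$-uniform on all but an $\eta$-fraction of the cosets of $H$. Removing the exceptional cosets from $X$ gives the following form.

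\begin{lemma}[Green]\label{regularity}
For each $0 < \eta < \tfrac12$ there is an integer $q(\eta)$ with the following property. For every $X \subseteq V$, there are a subspace $H$ of index at most $q(\eta)$ and a set $X' \subseteq X$ with $|X - X'| \le \eta|V|$ such that $\one_{X'}$ is $\eta$-uniform on every coset of $H$.
\end{lemma}

Projective geometries of rank at least $3$ cannot be counted using this kind of uniformity. We will not need to count them accurately. Instead, we bound the indicator function of an intersection of translates of $X'$ from below by a uniform function, using the union bound. That function takes negative values, which the next lemma allows.

\begin{lemma}\label{sumlemma}
Let $C$ and $D$ be cosets of $H$. Let $f\colon C \to [0,1]$, and let $\psi$ be a real function that is $\eta$-uniform on $C+D$. For $y \in D$, let $g(y) = \ev_{x \in C}f(x)\psi(x+y)$. Then $g$ has mean $(\ev_C f)(\ev_{C+D}\psi)$ and variance at most $\eta^2$ on $D$.
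\end{lemma}
\begin{proof}
By translating, we may assume that $C = D = H$. Then $\hat g(\xi) = \hat f(\xi)\hat\psi(\xi)$ for every character $\xi$. The trivial character gives the mean. By Parseval's identity, the variance is at most $\eta^2\sum_\xi \hat f(\xi)^2 \le \eta^2$.
\end{proof}

\section{Dense $N$-free binary matroids}\label{dense}

If $a_1,\dotsc,a_k$ are vectors or cosets and $I \subseteq [k] = \{1,\dotsc,k\}$, we write $a_I = \sum_{i \in I}a_i$. A \emph{$k$-frame} in a set $Y \subseteq V$ is a tuple $(a_1,\dotsc,a_k) \in V^k$ such that $a_I \in Y$ for all nonempty $I \subseteq [k]$. For $X \subseteq V$ and $d \in V$, let $X_d = X \cap (X+d)$. We say that $d$ is \emph{$(k,\rho)$-rich} for $X$ if there are at least $\rho|V|^k$ $k$-frames in $X_d$. For $d \in X$ this means, up to degenerate tuples, that $d$ lies in a positive proportion of all the possible copies of $\PG(k,2)$ through it.

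A set $Z \subseteq V$ is \emph{$\delta$-biased} if there is a random character $\xi$ of $V$ with $\ev\xi(z) \le -2\delta$ for all $z \in Z$. The cocycles of $M(X)$ are the sets $\{x \in X : \xi(x) = -1\}$, so this agrees with the definition for matroids.

Theorems~\ref{mainplus} and~\ref{biased}(a) both follow from the next result, in which nothing is excluded from $X$.

\begin{theorem}\label{rich}
For each integer $k \ge 1$ and each $\eps > 0$ there exist $\rho,\delta > 0$ such that, if $X \subseteq V$ and $|X| \ge (1-2^{1-k}+\eps)|V|$, then the set of vectors of $V$ that are not $(k,\rho)$-rich for $X$ is $\delta$-biased.
\end{theorem}
\begin{proof}
We may assume that $\eps \le 1$. Set
\[ \tau = \tfrac12\eps, \qquad \beta = \tfrac12\tau^{2^{k+1}}, \qquad b = \beta(\tau/2)^k. \]
Choose $0 < \eta < \tau$ so small that $\theta = 4^k\eta^2/(b\tau)^2$ satisfies $k\theta \le (b/2)^k$. Let $q = q(\eta)$, and let $\rho = (b/2q)^k$ and $\delta = \beta/8q$.

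Apply Lemma~\ref{regularity} to obtain $H$ and $X'$. A vector that is rich for $X'$ is rich for $X$, so we replace $X$ by $X'$. Now $\one_X$ is $\eta$-uniform on every coset of $H$. For each coset $C$, let $h(C) = |C - X|/|H|$. The mean of $h$ over all cosets is at most $2^{1-k}-\tau$. By averaging, we can therefore choose cosets $C_1,\dotsc,C_k$ one after another so that
\begin{equation}\label{layers}
\sum_{I \subseteq [j-1]} h(C_j + C_I) \le 1-\tau \qquad\text{for each } j \in [k].
\end{equation}
In particular, $X$ has density at least $\tau$ in $C_I$ for every nonempty $I \subseteq [k]$. For $d \in H$, define
\[ \Phi(d) = \prod_{\varnothing \ne I \subseteq [k]} \frac{|X_d \cap C_I|}{|H|}, \]
and let $P = \{d \in H : \Phi(d) \ge \beta\}$.

\begin{claim}
The set $V - P$ is $\delta$-biased.
\end{claim}
\begin{proof}[Proof of claim:]
Each factor of $\Phi$ is the convolution of an indicator function on $H$ with itself. Its Fourier coefficients are thus nonnegative, and the trivial one is at least $\tau^2$. Hence the Fourier coefficients of $\Phi$ are nonnegative, their sum is $\Phi(0) \le 1$, and the trivial one is at least $2\beta$. It follows that $0 \in P$ and that
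\[ \sum_{\xi \ne 1}\hat\Phi(\xi)\xi(d) \le -\beta \qquad\text{for all } d \in H-P. \]
Choose each nontrivial character $\xi$ of $H$ with probability $\hat\Phi(\xi)$, and with the remaining probability choose a uniformly random character of $H$. Let $\xi_1$ be a uniformly random extension of the chosen character to $V$. Then $\ev\xi_1(d) \le -\beta$ for $d \in H-P$, and $\ev\xi_1(d) = 0$ for $d \notin H$. If $H = V$, we are done.

Otherwise, let $\xi_2$ be a uniformly random nontrivial character of $V/H$. Then $\xi_2 = 1$ on $H$, and $\ev\xi_2(d) \le -1/q$ for $d \notin H$. Use $\xi_2$ with probability $\beta/4$ and $\xi_1$ otherwise. The resulting character has mean at most $-\beta/2$ at each point of $H-P$, and at most $-\beta/4q = -2\delta$ at each point of $V-H$.
\end{proof}

It remains to show that each $d \in P$ is rich. Fix such a $d$, and note that $X_d$ has density at least $\beta$ in $C_I$ for every nonempty $I$. For $p = (p_1,\dotsc,p_j) \in V^j$, let
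\[ Y(p) = \{x \in V : x + p_I \in X_d \text{ for all } I \subseteq [j]\}. \]
Membership of $Y(p)$ involves $2^{j+1}$ translates of $X$, which is twice as many as the union bound and \eqref{layers} can handle. The next claim recovers this factor of two.

\begin{claim}
Let $0 \le j < k$, and let $C,D_1,\dotsc,D_j$ be cosets of $H$. Suppose that $\sum_{I \subseteq [j]}h(C+D_I) \le 1-\tau$, and that $X_d$ has density at least $\beta$ in $C+D_I$ for all $I \subseteq [j]$. Then, for all but a $j\theta$-fraction of the tuples $p \in D_1\times\dotsb\times D_j$, the set $Y(p)$ has density at least $\beta(\tau/2)^j$ in $C$.
\end{claim}
\begin{proof}[Proof of claim:]
We use induction on $j$; the case $j = 0$ is part of the hypothesis. Let $j \ge 1$. The set $Y(p)$ is invariant under translation by $p_j$, so it has the same density in $C$ as in $C+D_j$. The hypotheses are also unchanged if we exchange these two cosets. We may therefore assume that
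\[ \sum_{I \subseteq [j-1]}h(C+D_j+D_I) \le \tfrac12(1-\tau). \]
By induction, for all but a $(j-1)\theta$-fraction of the tuples $(p_1,\dotsc,p_{j-1})$, the set $Y' = Y(p_1,\dotsc,p_{j-1})$ has density $u \ge \beta(\tau/2)^{j-1} \ge b$ in $C$. Fix such a tuple, and let
\[ \psi(x) = 1 - \sum_{I \subseteq [j-1]}\bigl(\one_{V-X}(x+p_I) + \one_{V-X}(x+p_I+d)\bigr). \]
Then $\psi \le \one_{Y'}$. On the coset $C+D_j$, the function $\psi$ is $2^j\eta$-uniform and, since $d \in H$, has mean at least $\tau$. For $p_j \in D_j$, the density of $Y(p)$ in $C$ is
\[ \ev_{x \in C}\one_{Y'}(x)\one_{Y'}(x+p_j) \ge \ev_{x \in C}\one_{Y'}(x)\psi(x+p_j). \]
By Lemma~\ref{sumlemma}, the right-hand side has mean at least $u\tau$ and variance at most $4^j\eta^2$ as a function of $p_j$. By Chebyshev's inequality, the fraction of $p_j$ for which it is less than $u\tau/2$ is at most $4^{j+1}\eta^2/(u\tau)^2 \le \theta$.
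\end{proof}

Let $g_j$ be the fraction of tuples in $C_1\times\dotsb\times C_j$ that are $j$-frames in $X_d$, with $g_0 = 1$. A vector $a_{j+1}$ extends a frame $(a_1,\dotsc,a_j)$ exactly when it lies in $Y(a_1,\dotsc,a_j)$. By \eqref{layers}, the last claim applies with $C = C_{j+1}$ and $D_i = C_i$, and gives
\[ g_{j+1} \ge (g_j - k\theta)b \qquad\text{for } 0 \le j < k. \]
Since $k\theta \le (b/2)^k$, induction yields $g_j \ge (b/2)^j$ for all $j \le k$. Thus $X_d$ has at least $(b/2)^k|H|^k \ge \rho|V|^k$ $k$-frames, as required.
\end{proof}

To pass from a rich element to a copy of $N$, we use the multidimensional density Hales--Jewett theorem of Furstenberg and Katznelson [\ref{fk}]; see also [\ref{polymath}]. It states that, for each finite alphabet $\Sigma$, each $j \ge 1$ and each $\rho > 0$, there exists $R$ such that every subset of $\Sigma^R$ of density at least $\rho$ contains a $j$-dimensional combinatorial subspace. Take $\Sigma = \GF(2)^k$, and identify $\Sigma^R$ with $E^k$, where $E = \GF(2)^R$. A $j$-dimensional combinatorial subspace is then a translate of $(E')^k$, where $E'$ is the $j$-dimensional subspace of $E$ spanned by the indicator vectors of the wildcard sets.

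\begin{lemma}\label{embed}
Let $\cn(N) = c \ge 2$ and $\rho > 0$. There are integers $R$ and $n_0$ with the following property. Let $n \ge n_0$, let $X \subseteq V-\{0\}$, and let $d \in X$ be $(c-1,\rho)$-rich for $X$. Suppose that either
\begin{enumerate}[(i)]
\item $d$ lies in an $R$-dimensional affine subspace contained in $X$, or
\item $N$ has a critical element.
\end{enumerate}
Then $M(X)$ has an $N$-restriction.
\end{lemma}
\begin{proof}
Let $k = c-1$. Take $R$ from the density Hales--Jewett theorem with $j = r(N)$ and density $\rho/2$, and choose $n_0$ so that $2^{k+R+1-n_0} \le \min(\rho,1)/2$. In case (i), let $d+E$ be the given affine subspace; then $d \notin E$, since $0 \notin X$. In case (ii), let $E$ be any $R$-dimensional subspace with $d \notin E$.

The tuples in $V^k$ that are linearly dependent modulo $E+\{0,d\}$ form a union of cosets of $E^k$, and have density at most $\rho/2$. So some coset of $E^k$ consists of independent tuples, and at least a $\rho/2$-fraction of its members are frames in $X_d$. We obtain a subspace $E' \subseteq E$ of dimension $r(N)$, and vectors $a_1,\dotsc,a_k$ that are independent modulo $E+\{0,d\}$, such that every member of $(a_1,\dotsc,a_k)+(E')^k$ is a frame in $X_d$. Therefore
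\begin{equation}\label{outer}
a_I + E' + \{0,d\} \subseteq X \qquad\text{for all nonempty } I \subseteq [k].
\end{equation}

Represent $N$ in $W = \GF(2)^{r(N)}$. In case (i), choose a subspace $F_0$ of codimension $c$ that avoids $N$, choose $f \notin F_0$, and let $F = F_0+\{0,f\}$; then $E(N) \cap F \subseteq f+F_0$. In case (ii), let $f$ be a critical element. There is a subspace $F$ of codimension $k$ with $E(N) \cap F = \{f\}$, and we let $F_0$ be a complement of $\{0,f\}$ in $F$.

In either case, take an injective linear map $W \to V$ that sends $F_0$ into $E'$, sends $f$ to $d$, and sends a basis of a complement of $F$ to $a_1,\dotsc,a_k$. It maps $W-F$ into $X$ by \eqref{outer}, and it maps $E(N) \cap F$ into $X$ by the choice of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{biased}(a)]
Take $\rho$ from Theorem~\ref{rich} with $k = c-1$, and take $n_0$ from Lemma~\ref{embed}. Let $M = M(X)$ have rank $n$. If $n < n_0$, then $\cn(M) < n_0$, so $M$ is $2^{-n_0}$-biased. Otherwise no element of $X$ is rich, by Lemma~\ref{embed}, and the result follows from Theorem~\ref{rich}.
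\end{proof}

We next show that a biased set is exponentially sparse in a large subspace. The proof uses the sampling argument of Croot, \L aba and Sisask [\ref{cls}].

\begin{lemma}\label{sparse}
Let $0 < \delta \le \tfrac12$, let $Z \subseteq V$ be $\delta$-biased, and let $p \ge 2$ be an even integer. There is a subspace $U$ of codimension at most $66p/\delta^3$ such that $|Z \cap U| \le 2^{-p}|U|$.
\end{lemma}
\begin{proof}
Let $\xi$ be a random character witnessing the bias. For a subspace $U$, let $m(U)$ be the probability that $\xi$ is trivial on $U$. Set $s = \lceil 32p/\delta^2\rceil \le 33p/\delta^2$. We show that, if $|Z \cap U| > 2^{-p}|U|$, then $U$ has a subspace $U'$ of codimension at most $s$ with $m(U') \ge m(U)+\delta/2$. Starting from $V$, this step can occur at most $2/\delta$ times, so the lemma follows.

Define a random function $\zeta$ on $U$ by setting $\zeta = \xi$ if $\xi$ is nontrivial on $U$, and $\zeta = 0$ otherwise. Let $g = \ev\zeta$. Then $g \le -2\delta$ on $Z \cap U$, so $\|g\|_p \ge \delta$, where norms refer to the uniform probability measure on $U$.

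Let $\tilde g$ be the average of $s$ independent copies of $\zeta$. For each $x \in U$, Hoeffding's inequality shows that $|\tilde g(x)-g(x)| \ge y$ with probability at most $2e^{-sy^2/2}$. Integrating gives
\[ \ev|\tilde g(x)-g(x)|^p \le 2\,(p/2)!\,(2/s)^{p/2} \le (2p/s)^{p/2}. \]
We can therefore fix a sample with $\|\tilde g-g\|_p \le \delta/4$.

Let $U'$ be the subspace of $U$ on which all $s$ sampled characters are trivial, and let $A$ be the operator that averages over cosets of $U'$. Then $A\tilde g = \tilde g$, and $A$ does not increase norms. Hence $\|Ag-g\|_p \le \delta/2$, and so $\|Ag\|_p \ge \delta/2$. On the other hand, $A$ annihilates every character that is nontrivial on $U'$. Thus $|Ag| \le m(U')-m(U)$ everywhere, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainplus}]
Take $\rho$ and $\delta_0 \le \tfrac12$ from Theorem~\ref{rich} with $k = c-1$, and take $R$ from Lemma~\ref{embed}. Let $M = M(X)$ have rank $n$, where $n$ is large. Let $Y$ be the set of $(k,\rho)$-rich elements of $X$. Then $X-Y$ is $\delta_0$-biased and, by Lemma~\ref{embed}, the set $Y$ contains no $R$-dimensional affine subspace.

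Apply Lemma~\ref{sparse} with $p = 2\lfloor\delta_0^3n/264\rfloor$. This gives a subspace $U$ of dimension at least $n/2$ in which $X-Y$ has density at most $2^{-p}$. Let $\alpha$ be the density of $Y$ in $U$. By $R$ applications of the Cauchy--Schwarz inequality, at least an $\alpha^{2^R}$-fraction of the tuples $(x,e_1,\dotsc,e_R) \in U^{R+1}$ satisfy $x+e_I \in Y$ for all $I \subseteq [R]$. In each such tuple the vectors $e_i$ are dependent, so
\[ \alpha^{2^R} \le 2^R/|U| \le 2^{R-n/2}. \]

Consequently, for some $0 < \gamma < \tfrac12$ depending only on $N$ and $\eps$, the set $X$ has density at most $2^{-\gamma n}$ in $U$. Let $t = \lfloor\gamma n\rfloor$. Since $0 \notin X$, the expected number of elements of $X$ in a uniformly random $t$-dimensional subspace of $U$ is at most
\[ 2^{-t}|U|\cdot\frac{2^t-1}{|U|-1} < 1. \]
So $\cn(M) \le n-t$, and we may take $\delta = \gamma/2$.
\end{proof}

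\subsection*{The lower bound}
For Theorem~\ref{mainminus} we need triangle-free matroids that miss no flat of linear rank. We build them from many copies of the niveau set of Ruzsa (see [\ref{green04}]), which also underlies the lower bound in [\ref{gn}]. The copies are combined using random linear maps and random translations. Random translations are used in a related way by Fox and Hunter [\ref{fh}] for van der Waerden numbers.

\begin{lemma}\label{trifree}
For each sufficiently large integer $m$, there is a set $S \subseteq \GF(2)^{20m^7}-\{0\}$ such that $M(S)$ is triangle-free and $S$ meets every subspace of dimension $80m^6$.
\end{lemma}
\begin{proof}
Let $K = 20m^5$, $n = Km^2$, $t = 80m^6$ and $s = 4m^3$. Write each $x \in V$ as a sequence $(x_1,\dotsc,x_K)$ of blocks in $\GF(2)^{m^2}$. The \emph{level} of a nonzero vector is the index of its first nonzero block. Let $W = \GF(2)^{s^2}$, write $\wt$ for Hamming weight, and set
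\[ T = \{y \in W : \wt(y) \ge s^2-s\}, \qquad A = \{y \in W : \wt(y) < \tfrac12(s^2-s)\}. \]
Both $A+A$ and $T+T$ are disjoint from $T$. By the central limit theorem, $|A| \ge |W|/8$ for large $m$. Moreover, $T$ meets every affine subspace of codimension at most $s$, since a consistent system of at most $s$ linear equations can be satisfied by changing at most $s$ entries of the all-ones vector.

\begin{claim}
There are linear maps $\pi_1,\dotsc,\pi_K\colon V \to W$ such that, for every subspace $L$ of dimension at least $2s^2$, fewer than $15m^4$ of the images $\pi_i(L)$ have codimension greater than $s$ in $W$.
\end{claim}
\begin{proof}[Proof of claim:]
Choose the maps independently and uniformly at random. It suffices to consider subspaces $L$ of dimension exactly $2s^2$, and there are at most $2^{2s^2n}$ of these. For fixed $L$ and $i$, the probability that some $s$ independent linear functionals on $W$ all vanish on $\pi_i(L)$ is at most $2^{s^3}2^{-2s^3} = 2^{-s^3}$. Since $15m^4 = 3n/s$, the claim fails with probability at most $2^{2s^2n}2^K2^{-3s^2n} < 1$.
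\end{proof}

Fix such maps. For each $2 \le l \le K$ and each sequence $\sigma$ of $l-1$ blocks, choose $v(\sigma) \in W$ independently and uniformly at random. Say that $x$ \emph{passes test $l$} if
\[ \pi_l(x) \in A + v(x_1,\dotsc,x_{l-1}). \]
Let $S$ consist of the nonzero vectors $x$ such that, if $i$ is the level of $x$, then $\pi_i(x) \in T$ and $x$ passes test $l$ for every $l > i$.

Suppose that $x,y,z \in S$ have sum zero. They cannot all have the same level, since $(T+T) \cap T = \varnothing$. So we may assume that $x$ and $y$ have a common level $i$ and that $z$ has level $l > i$. Then $x$ and $y$ agree in their first $l-1$ blocks, and both pass test $l$. This gives $\pi_l(z) \in A+A$, contradicting $\pi_l(z) \in T$. Thus $M(S)$ is triangle-free.

Now fix a $t$-dimensional subspace $H$ of $V$. For $1 \le i \le K+1$, let $H_i$ be the subspace of $H$ on which the first $i-1$ blocks vanish. Let $j$ be maximal such that $L = H_{j+1}$ has dimension at least $2s^2$. Then $\dim L < 2s^2+m^2 \le t/2$. Set $e_i = \dim H_i - \dim H_{i+1}$ for $i \le j$, and $e_i = 0$ for $j < i \le K$. We have $0 \le e_i \le m^2$ and $\sum_i e_i \ge t/2 = 2mK$. Call $i \in [K]$ \emph{good} if
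\[ e_i + \dotsb + e_{l-1} \ge m(l-i) \qquad\text{whenever } i < l \le K+1. \]
Scanning from left to right, we can partition $[K]$ into good singletons and intervals on which the average of the $e_i$ is less than $m$. Hence there are at least $mK/m^2 = 20m^4$ good indices. By the claim, there is a good index $i$ such that $\pi_i(L)$ has codimension at most $s$. Note that $e_i > 0$, so $i \le j$.

From each coset of $L$ in $H_i - H_{i+1}$, choose one vector $x$ with $\pi_i(x) \in T$, and let $Q$ be the set of chosen vectors. These choices do not depend on $v$. Every member of $Q$ has level $i$, and $|Q| \ge 2^{D-1}$, where $D = e_i+\dotsb+e_j$. For $l > i$, two vectors of $H$ that agree in their first $l-1$ blocks differ by an element of $H_l$. So the number of members of $Q$ with any given first $l-1$ blocks is at most
\[ 2^{D-(e_i+\dotsb+e_{l-1})} \le 2^{D-m(l-i)} =: w_l. \]

Let $Q_i = Q$ and, for $l > i$, let $Q_l$ be the set of members of $Q_{l-1}$ that pass test $l$. Condition on the values of $v$ on sequences of length less than $l-1$. These determine $Q_{l-1}$; suppose that $|Q_{l-1}| \ge 16^{-(l-1-i)}|Q|$. Partition $Q_{l-1}$ according to the first $l-1$ blocks. The classes have size at most $w_l$ and are tested independently, and each vector passes with probability at least $\tfrac18$. By Hoeffding's inequality,
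\[ \Pr\bigl(|Q_l| < \tfrac1{16}|Q_{l-1}|\bigr) \le \exp\left(-\frac{|Q_{l-1}|}{128w_l}\right) \le \exp(-2^{m-8}), \]
where we used $|Q_{l-1}|/w_l \ge 2^{m-1}2^{(m-4)(l-1-i)} \ge 2^{m-1}$.

Therefore $Q_K$, which is a subset of $S \cap H$, is nonempty with probability at least $1-K\exp(-2^{m-8})$. There are at most $2^{nt}$ choices for $H$, and $n$, $t$ and $K$ are polynomials in $m$. For large $m$, some choice of $v$ thus works for every $H$.
\end{proof}

In particular, the Ramsey number $R_{\mathbb{F}_2}(2,d)$ considered in [\ref{hp}] is not linear in $d$. We have not tried to optimise the exponent.

\begin{proof}[Proof of Theorem~\ref{mainminus}]
Let $F$ be a subspace of $V$ of dimension $20m^7$ and codimension $c-2$. Let $S \subseteq F$ be given by Lemma~\ref{trifree}, and let $M = M((V-F) \cup S)$. Then $|M| \ge (1-2^{2-c})2^n$. A subspace that avoids $M$ lies in $F$ and avoids $S$, so $\cn(M) > n-80m^6$. Since $\cn(M) \le r(M) \le n$, the required bounds follow.

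If $M$ had an $N$-restriction, then its intersection with $F$ would contain a $(c-2)$-codimensional subspace of that restriction, and hence a triangle. This is impossible, as the intersection lies in $S$.
\end{proof}

\section{Large girth and bias}\label{girth}

The remaining examples are obtained by placing a random set of large girth inside a flat, as in the constructions of [\ref{gn}].

\begin{lemma}\label{random}
Let $g \ge 2$ be an integer and let $\delta > 0$. For all sufficiently large $n$, there is a set $S \subseteq V-\{0\}$ such that $M(S)$ has girth greater than $g$, has critical number greater than $n/4g$, and is not $\delta$-biased.
\end{lemma}
\begin{proof}
Choose $m = \lfloor 2^{n/2g}\rfloor$ vectors independently and uniformly at random. The probability that some nonempty set of at most $g$ of them has sum zero is at most $gm^g2^{-n} \le g2^{-n/2}$. A given subspace of codimension at most $n/4g$ contains none of them with probability at most $\exp(-m2^{-n/4g})$. A given character equals $-1$ on at least $(\tfrac12+\delta)m$ of them with probability at most $\exp(-2\delta^2m)$.

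There are at most $2^{n^2}$ subspaces and $2^n$ characters, so for large $n$ there is a choice for which none of these events occurs. The resulting set is not $\delta$-biased, since otherwise some character would equal $-1$ on at least $(\tfrac12+\delta)m$ of its elements, by averaging.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{biased}(b)]
Let $F$ have codimension $c-2$ in $V$, and let $S \subseteq F$ be given by Lemma~\ref{random} with $g = |N|$. The matroid $M = M((V-F) \cup S)$ has density at least $1-2^{2-c}$, and it is not $\delta$-biased because it contains $S$. An $N$-restriction of $M$ would meet $F$ in an independent set, which has critical number at most $1$. This would give $\cn(N) \le 1+(c-2)$, a contradiction.
\end{proof}

If no $(c-1)$-codimensional subspace of $N$ is independent, then the same construction is $N$-free when $F$ has codimension $c-1$. It has density at least $1-2^{1-c}$, has critical number linear in its rank, and is not $\delta$-biased. For these $N$, therefore, the conclusion of Theorem~\ref{mainplus} cannot be strengthened to $\cn(M) = o(r(M))$, and the conclusion of Theorem~\ref{biased}(a) fails.

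\section{Critical thresholds}\label{thresholds}

We finish by proving Theorem~\ref{thresh}. The following lemma extends [\ref{gn}, Theorem 3.2] from triangles to all projective geometries. Its proof uses the dichotomy from that theorem, with the set $X$ replaced by a uniform lower bound for an intersection of its translates.

\begin{lemma}\label{onerich}
For each integer $c \ge 2$ and each $\eps > 0$, there exist $\rho > 0$ and an integer $q$ with the following property. If $X \subseteq V$ and $|X| \ge (1-3\cdot2^{-c}+\eps)|V|$, then either $X$ avoids a subspace of index at most $q$, or some element of $X$ is $(c-1,\rho)$-rich for $X$.
\end{lemma}
\begin{proof}
We may assume that $\eps \le 1$. Let $j = c-2$ and $\sigma = \eps/8$. Let $\eta = 2^{-j-1}\sigma^3$ and $q = q(\eta)$, and let $\rho = 4^{-j-1}\sigma^3q^{-2}$. Take $H$ and $X'$ from Lemma~\ref{regularity}. The complement of $X'$ has density at most $3\cdot2^{-c}-4\sigma$ in $V$. We may assume that there exists $d \in X \cap H$.

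An $i$-frame in $X'_d$ is extended by any vector that lies in $2^{i+1}$ specified translates of $X'$. For $i < j$, these conditions exclude at most a $\tfrac34$-fraction of $V$. So there are at least $4^{-j}|V|^j$ $j$-frames in $X'_d$. Fix one of them, say $p = (p_1,\dotsc,p_j)$, and let
\begin{align*}
Y &= \{x \in V : x+p_I \in X' \text{ for all } I \subseteq [j]\},\\
\psi(x) &= 1-\sum_{I \subseteq [j]}\one_{V-X'}(x+p_I).
\end{align*}
Then $\psi \le \one_Y$, and $\psi$ is $\tfrac12\sigma^3$-uniform on every coset of $H$. Write $m(C)$ for the mean of $\psi$ on a coset $C$. The average of $m$ over all cosets is at least $\tfrac14+4\sigma$.

\textbf{Case 1: $m(C) \ge \tfrac12+\sigma$ for some coset $C$.} Since $d \in H$, the set $Y \cap (Y+d)$ has density at least $2\sigma$ in $C$. Each of its elements extends $p$ to a $(c-1)$-frame in $X_d$. So $p$ has at least $2\sigma q^{-1}|V|$ such extensions.

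\textbf{Case 2: $m(C) < \tfrac12+\sigma$ for all cosets $C$.} Let $\cD$ be the set of cosets with $m(C) \ge \sigma$. The proportion of all cosets that lie in $\cD$ is at least $(\tfrac14+3\sigma)/(\tfrac12+\sigma) > \tfrac12$. Hence $\cD$ meets each of its translates, and there exist $C,D \in \cD$ with $C+D \in \cD$. By Lemma~\ref{sumlemma} and the Cauchy--Schwarz inequality,
\[ \ev_{x \in C,\,y \in D}\one_Y(x)\one_Y(y)\psi(x+y) \ge \sigma^3-\tfrac12\sigma^3. \]
So there are at least $\tfrac12\sigma^3q^{-2}|V|^2$ pairs $(x,y)$ with $x,y,x+y \in Y$. Each of them extends $p$ to a $c$-frame in $X$.

One of the two cases holds for at least half of the frames $p$. If it is Case 1, then $d$ is $(c-1,\rho)$-rich. If it is Case 2, then there are at least $\rho|V|^c$ $c$-frames in $X$. In any $c$-frame $(a_1,\dotsc,a_c)$ in $X$, we have $a_c \in X$, and $(a_1,\dotsc,a_{c-1})$ is a frame in $X_{a_c}$. By averaging over $a_c$, some element of $X$ is $(c-1,\rho)$-rich.
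\end{proof}

\begin{proof}[Proof of Theorem~\ref{thresh}]
Let $\eps > 0$, take $\rho$ and $q$ from Lemma~\ref{onerich}, and take $n_0$ from Lemma~\ref{embed}. Let $M$ be $N$-free with density at least $1-3\cdot2^{-c}+\eps$. If $r(M) \ge n_0$, then no element of $M$ is rich, by Lemma~\ref{embed}. So Lemma~\ref{onerich} gives $\cn(M) \le \log_2 q$. In all cases $\cn(M) \le \max(n_0,\log_2 q)$, which proves the upper bound.

For equality we use the lower bound of [\ref{gn}, Theorem 5.4]. Let $\cN_0$ be the class of simple binary matroids of critical number $2$ that have an independent $1$-codimensional subspace $S$ such that every odd circuit has at least four elements outside $S$. That theorem shows that the critical threshold of $N$ is at least $1-3\cdot2^{-c}$ unless the restriction of $N$ to some $(c-2)$-codimensional subspace belongs to $\cN_0$. In the exceptional case, [\ref{gn}, Conjecture 5.2] predicts the smaller value $1-2^{2-c}$. No member of $\cN_0$ contains a triangle, so the exceptional case does not arise when $N$ is triangular.
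\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{be}
B. Bollob\'as, P. Erd\H os,
On a Ramsey--Tur\'an type problem,
J. Combin. Theory Ser. B 21 (1976), 166--168.

\item\label{cls}
E. Croot, I. \L aba, O. Sisask,
Arithmetic progressions in sumsets and $L^p$-almost-periodicity,
Combin. Probab. Comput. 22 (2013), 351--365.

\item\label{ehss}
P. Erd\H os, A. Hajnal, V. T. S\'os, E. Szemer\'edi,
More results on Ramsey--Tur\'an type problems,
Combinatorica 3 (1983), 69--81.

\item\label{sos}
P. Erd\H os, V. T. S\'os,
Some remarks on Ramsey's and Tur\'an's theorem,
in Combinatorial Theory and its Applications II, North-Holland (1970), 395--404.

\item\label{fh}
J. Fox, Z. Hunter,
Three-color van der Waerden numbers grow super-exponentially,
arXiv:2606.02541.

\item\label{fk}
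H. Furstenberg, Y. Katznelson,
A density version of the Hales--Jewett theorem,
J. Anal. Math. 57 (1991), 64--119.

\item\label{es}
J. Geelen, P. Nelson,
An analogue of the Erd\H os--Stone theorem for finite geometries,
Combinatorica 35 (2015), 209--214.

\item\label{gn}
J. Geelen, P. Nelson,
The critical number of dense triangle-free binary matroids,
J. Combin. Theory Ser. B 116 (2016), 238--249; arXiv:1406.2588.

\item\label{green04}
B. Green,
Finite field models in additive combinatorics,
in Surveys in Combinatorics 2005, Cambridge University Press (2005), 1--27.

\item\label{green}
B. Green,
A Szemer\'edi-type regularity lemma in abelian groups, with applications,
Geom. Funct. Anal. 15 (2005), 340--376.

\item\label{hp}
Z. Hunter, C. Pohoata,
On off-diagonal Ramsey numbers for vector spaces over $\mathbb{F}_2$,
arXiv:2309.02424.

\item\label{luo}
S. Luo,
A counting lemma for binary matroids and applications to extremal problems,
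arXiv:1610.09587.

\item\label{polymath}
D. H. J. Polymath,
A new proof of the density Hales--Jewett theorem,
Ann. of Math. 175 (2012), 1283--1327.

\item\label{sanders}
T. Sanders,
Green's sumset problem at density one half,
Acta Arith. 146 (2011), 91--101.

\item\label{sz}
E. Szemer\'edi,
On graphs containing no complete subgraph with 4 vertices (in Hungarian),
Mat. Lapok 23 (1972), 113--116.

\item\label{tidor}
J. Tidor,
Dense binary $\PG(t-1,2)$-free matroids have critical number $t-1$ or $t$,
J. Combin. Theory Ser. B 124 (2017), 165--179; arXiv:1508.07278.

\end{list}
\end{document}
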